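\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\bC}{\mathbf C}
\newcommand{\bi}{\mathbf i}
\newcommand{\ee}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\hh}{\mathsf h}

\title{Triality for sphere correlation functions of M2 branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we prove the main conjecture of Gaiotto and Abajian on the protected sphere correlation functions of M2 branes, for real values of the deformation parameter. We show that each normalized grand canonical correlation function is a polynomial in the chemical potential up to an exponentially small error, and that this polynomial is triality invariant. We also prove their recursion relation and find its right hand side in closed form. All results hold for M2 branes at an $A_{\ell-1}$ singularity, for any $\ell\ge1$.
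\end{abstract}

\tableofcontents

\section{Introduction}

The protected operators on a stack of $N$ M2 branes form the spherical rational Cherednik algebra of $S_N$. Their correlation functions on the three-sphere form a twisted trace on this algebra, given by an $N$-fold integral (\cite{KN,DFPY}). The algebra depends on parameters $\ep_1,\ep_2,\ep_3$ with zero sum. If $N/\ep_1$ is replaced by a central element, one obtains the deformed double current algebra of $\mathfrak{gl}_1$, whose relations involve only
$$
\sigma_2=\tfrac12(\ep_1^2+\ep_2^2+\ep_3^2),\qquad \sigma_3=\ep_1\ep_2\ep_3
$$
(\cite{Co,GO,EKR}). This $S_3$-symmetry is called {\it triality}. The traces, however, are neither polynomial in $N$ nor symmetric in the $\ep_j$.

In 2020 Gaiotto and Abajian \cite{GA} predicted that triality reappears in the traces for large $N$, as twisted holography requires. They sum over $N$ with the weight $e^{2\pi\mu N/\ep_1}$, divide by the partition function, and conjecture the following on the basis of numerical experiments (\cite{GA}, Subsections 2.2.3--2.2.5).
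\begin{itemize}
\item[(i)] As $\mu\to+\infty$, every correlation function equals a polynomial in $\mu$ up to an exponentially small error. The coefficients lie in $\C[\sigma_2,\sigma_3^{\pm1}]$.
\item[(ii)] For the connected correlation functions of the commuting generators $d_n$, this polynomial is homogeneous and has at most a simple pole in $\sigma_3$.
\item[(iii)] The generating function $\mathcal F(t_0,t_1,\dots)$ of the polynomials in (ii), taken at $\mu=0$, satisfies
$$
\pi^2\partial_{t_0}^2\mathcal F+\Big(\sum_n nt_n\partial_{t_{n-1}}\Big)^2\mathcal F=\sum_n\lambda_nt_n
$$
for some functions $\lambda_n$ of $\sigma_2,\sigma_3$.
\end{itemize}

Earlier analytic work on these questions uses the semiclassical expansion of the Fermi gas of Mari\~no and Putrov \cite{MP}. Nosaka's formula for the mass deformed partition function \cite{No} gives the correlation functions of $d_0$ and $d_1$. Chester, Kalloor and Sharon \cite{CKS} found polynomial dependence on $\mu$ for several many-body operators, in low orders of the expansion. The closest work is that of Hatsuda and Okazaki \cite{HO}. They computed the leading coefficients in $\mu$ for any number $\ell$ of flavors, found them triality invariant, and used triality to fix the next corrections.

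Our aim is to prove (i)--(iii) for all correlation functions and all coefficients. This is done in Theorems \ref{thmall}, \ref{thmconn} and \ref{thmrec}, respectively, for any $\ell\ge1$ and any real masses. We also determine the $\lambda_n$. For $\ell=1$ the answer is
$$
\sum_n\lambda_n\frac{s^n}{n!}=\prod_{j=1}^3\frac{s}{2\sinh(\ep_js/2)}.
$$
We prove the asymptotic formulas for real $\ep_2/\ep_1\in(-1,0)$, which determines the polynomials for all $\ep$. We do not treat the asymptotics for nonreal $\ep_2/\ep_1$, or the further conjecture of \cite{GA} that (iii) and the trace relations have only one solution.

The proof realizes the correlation kernel of the Fermi gas as one block of a projection on $L^2(\R)\otimes\C^3$, with one summand for each $\ep_j$. A gauge symmetry lets us move an insertion from one summand to another. Once all three summands carry an insertion, the correlation function concentrates near two points of the phase plane. Near each of them it is described by a model in which the three summands play the same role. Thus no semiclassical expansion is needed.

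Several ingredients are borrowed. The local model is a three-term operator, as studied in \cite{KM}. The gauge symmetry is a continuous version of the one for Kasteleyn operators (\cite{KOS,Se}), and we use it as multiplicativity of Toeplitz operators is used in \cite{Wi}. The decay estimates follow the method of \cite{CT}.

The paper is arranged in the following way.

Section 2 fixes notation and recalls the Fermi gas.

Section 3 constructs the projection, estimates its kernel and proves gauge invariance.

Section 4 treats the connected correlation functions of the $d_n$ and proves (ii) and (iii).

Section 5 passes to arbitrary operators and proves (i). The trace property used there is checked in the Appendix.

\section{Preliminaries and notation}

\subsection{General notation}

Fix $0<a<1$ and put $b=1-a$. We call
$$
(\ep_1,\ep_2,\ep_3)=(1,-a,-b)
$$
the {\it physical values} of $\ep$, and all analytic statements refer to them. Fix also $\ell\ge1$ and real masses $m_1,\dots,m_\ell$. After a translation we may assume that $\sum m_l=0$. Put $\kappa=\pi\ell$.

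In algebraic statements $\ep$ ranges over the plane $\ep_1+\ep_2+\ep_3=0$. The symmetric polynomials on this plane form the ring $\C[\sigma_2,\sigma_3]$. We give degree $1$ to $\ep_j$, $\mu$ and $m_l$. A homogeneous rational function is determined by its restriction to the physical values.

We use two variables, $x$ and $y=ix$. A prime on a function denotes $d/dx$, and $\partial=d/dy$.

\begin{defn}
Define operators on $\C[y]$ by $\Delta_j=2\sinh(\ep_j\partial/2)$ and $R_j=\partial/\Delta_j$.
\end{defn}

The operator $R_j$ is invertible, and $\ep_jR_jy^n$ is a homogeneous polynomial of degree $n$ in $y,\ep_j$. For $\ep_1=1$ we have $R_1y^n=B_n(y+\frac12)$, where $B_n$ is the Bernoulli polynomial.

The letters $C,c,\delta$ denote positive constants which may change from line to line. We write $X\approx Y$ if $X-Y=O(e^{-\delta\mu})$ as $\mu\to+\infty$.

\subsection{The Fermi gas}

On $L^2(\R)$ let $p=\frac1{2\pi i}\frac d{dx}$ and $H(p)=e^{2\pi bp}+e^{-2\pi ap}\ge1$. The positive operator $H(p)^{-1}$ is convolution with
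$$
K(x)=\frac1{2\cosh\pi(x+\zeta)},\qquad \zeta=i(\tfrac12+\ep_2).
$$

\begin{defn}
Fix $\eta_0$ with $\max(a,b)/2<\eta_0<1/2$. A {\it potential} is a function $V$ which is holomorphic near the strip $|\im x|\le\eta_0$, is real on $\R$, and has $V'$ bounded in this strip. It is {\it confining} if $V(x)\le C-c|x|$ on $\R$.
\end{defn}

For confining $V$, consider the probability measure on $\bigsqcup_{N\ge0}\R^N$ proportional to
\begin{equation}\label{gas}
\frac1{N!}\det\big(K(x_j-x_k)\big)_{j,k=1}^N\prod_{j=1}^Ne^{V(x_j)}dx_j .
\end{equation}
For functions $f_1,\dots,f_k$ of polynomial growth, denote by $C^V_k(f_1,\dots,f_k)$ the joint cumulant of the random variables $\sum_jf_1(x_j),\dots,\sum_jf_k(x_j)$.

The measure \eqref{gas} is a determinantal process with kernel $n_V=\rho(1+\rho)^{-1}$, where $\rho=e^{V/2}H(p)^{-1}e^{V/2}$. So the standard formula for cumulants (\cite{So}) applies:
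\begin{equation}\label{cum}
C_k^V(f_1,\dots,f_k)=\sum_{s=1}^k\frac{(-1)^{s-1}}s\sum_{(I_1,\dots,I_s)}\Tr(f_{I_1}n_V\cdots f_{I_s}n_V).
\end{equation}
The inner sum is over ordered partitions of $\{1,\dots,k\}$ into nonempty sets, and $f_I=\prod_{j\in I}f_j$.

Differentiating \eqref{gas} along a family of confining potentials, we get
\begin{equation}\label{vary}
\frac d{dt}C_k^{V^{(t)}}(f_1,\dots,f_k)=C_{k+1}^{V^{(t)}}(f_1,\dots,f_k,\partial_tV^{(t)}).
\end{equation}
The determinant in \eqref{gas} is translation invariant, so replacing all $f_j(x)$ by $f_j(x+t)$ has the same effect as replacing $V(x)$ by $V(x-t)$. Hence, if the $f_j'$ also have polynomial growth,
\begin{equation}\label{ward}
\sum_{j=1}^kC^V_k(f_1,\dots,f_j',\dots,f_k)=C^V_{k+1}(f_1,\dots,f_k,-V').
\end{equation}

\begin{defn}
Put
$$
V_\mu(x)=2\pi\mu-\sum_{l=1}^\ell\log\big(2\cosh\pi(x-m_l)\big),\qquad \theta=-V_\mu'=\pi\sum_{l=1}^\ell\tanh\pi(x-m_l),
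$$
and $C_k=C_k^{V_\mu}$. For $\tau\in\C[y]$ let $d(\tau)=\sum_j(R_1\tau)(y_j)$, and let $d_n=d(y^n)$. The {\it connected correlation functions} are
$$
\langle d(\tau_1)\cdots d(\tau_k)\rangle^c_\mu=C_k(R_1\tau_1,\dots,R_1\tau_k).
$$
\end{defn}

For $\ell=1$ these are the grand canonical cumulants of the integrals (2.44) of \cite{GA}.

\subsection{Coherent states}

For $z=(q,r)\in\R^2$ let $\phi_z(x)=2^{1/4}e^{2\pi irx-\pi(x-q)^2}$. An operator $A$ on the Schwartz space $\mathcal S(\R)\otimes\C^3$ has the matrix-valued kernel $A(z,z')=\langle\phi_z,A\phi_{z'}\rangle$. Since $\int|\phi_z\rangle\langle\phi_z|\,dz=1$, products of operators correspond to compositions of kernels.

\begin{defn}
Let $\varphi\ge0$ be a Lipschitz function on $\R^2$. We write $A\prec\varphi$ if
$$
|A(z,z')|\le C(1+|z|)^ne^{-\delta|z-z'|-\delta\varphi(z)}
$$
for some $C,n,\delta$. Put $\mathfrak A=\{A: A\prec0\}$ and $\mathfrak J=\{A:A\prec|z|\}$.
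\end{defn}

\begin{lemma}\label{calc}
1) If $A_1\prec\varphi_1$ and $A_2\prec\varphi_2$, then $A_1A_2\prec\varphi_1+\varphi_2$. The new constants depend only on the old ones and on the Lipschitz constants.

2) $\mathfrak J$ is an ideal of $\mathfrak A$. Its elements are of trace class, and for $A\in\mathfrak J$, $B\in\mathfrak A$ we have $\Tr A=\int\operatorname{tr}A(z,z)\,dz$ and $\Tr AB=\Tr BA$.

3) Let $f$ be holomorphic in a strip around $\R$ and bounded there by $C(1+|x|)^ne^{-\varphi(\re x)}$, with $\varphi\ge0$ Lipschitz. Then $f(x)\prec\varphi(q)$.
\end{lemma}
\begin{proof}
For 1), use $\varphi_2(z')\ge\varphi_2(z)-C|z-z'|$ and decrease the coefficient of $\varphi_2$ until the error is absorbed by the off-diagonal decay. Part 2) follows from 1) and Fubini's theorem, since an element of $\mathfrak J$ is an absolutely convergent integral of rank one operators. For 3), move the contour in $\langle\phi_z,f\phi_{z'}\rangle$ up or down, according to the sign of $r'-r$.
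\end{proof}

\section{The three-term projection}

\subsection{The construction}

\begin{defn}
For a potential $V$, put
$$
J_1=e^{V(x)/2},\qquad J_2=e^{\pi bp},\qquad J_3=e^{-\pi ap}.
$$
Let $J_V\psi=(J_1\psi,J_2\psi,J_3\psi)$, for $\psi$ in the intersection of the three domains. Denote by $W_V\subset L^2(\R)\otimes\C^3$ the range of $J_V$, and by $E=E_V$ the orthogonal projection onto it. Denote by $\Pi_1,\Pi_2,\Pi_3$ the coordinate projections of $\C^3$.
\end{defn}

The operator $J_V$ is closed and $\|J_V\psi\|\ge\|\psi\|$, so $W_V$ is closed. If $V$ is bounded above, then $J_V^*J_V=e^V+H(p)$. Hence the first diagonal block of $E$ is
\begin{equation}\label{block}
\Pi_1E\Pi_1=e^{V/2}(e^V+H(p))^{-1}e^{V/2}=n_V.
\end{equation}
By the Paley--Wiener theorem, the common domain of $J_2,J_3$ is the Hardy space of the strip $-b/2<\im x<a/2$, and
\begin{equation}\label{shift}
(J_2\psi)(x)=\psi(x-ib/2),\qquad (J_3\psi)(x)=\psi(x+ia/2).
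\end{equation}

\subsection{Estimates for the kernel}

In the two lemmas of this subsection the constants depend only on $a$, $\eta_0$ and a bound for the derivatives of the potentials in the strip. In particular, for $V=V_\mu$ they do not depend on $\mu$.

For $z=(q,r)$ put
$$
u_1(z)=V(q),\quad u_2(z)=2\pi br,\quad u_3(z)=-2\pi ar,\quad M=\max(u_1,u_2,u_3).
$$

\begin{lemma}\label{decay}
We have $\Pi_jE\prec M-u_j$ for $j=1,2,3$, with no polynomial factor.
\end{lemma}
\begin{proof}
We prove the two kinds of decay separately. The lemma then follows by taking the geometric mean of the two bounds.

Let $U_z=e^{2\pi i(rx-qp)}$. Conjugation by $U_z$ sends $(x,p)$ to $(x-q,p-r)$. Therefore $U_zW_V=D_zW_V$, where
$$
D_z=\diag\big(e^{(V(x-q)-V(x))/2},\,e^{-\pi br},\,e^{\pi ar}\big),
$$
and so
$$
U_zEU_z^{-1}=D_zE\big(1+E(D_z^2-1)E\big)^{-1}ED_z .
$$
Since $V'$ is bounded in the strip, the right hand side is holomorphic and bounded in norm on a complex ball around $z=0$. Its matrix elements between Gaussians agree with those of the left hand side, by analytic continuation. Taking $z$ imaginary, we obtain
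$$
|E(z_1,z_2)|\le C\|e^{-\Lambda}\phi_{z_1}\|\,\|e^{\Lambda}\phi_{z_2}\|\le Ce^{\Lambda(z_2)-\Lambda(z_1)}
$$
for each sufficiently small real linear form $\Lambda$ in $x,p$. A suitable choice of $\Lambda$ gives $|E(z_1,z_2)|\le Ce^{-\delta|z_1-z_2|}$.

Next, let $w=J_V\psi\in W_V$. For any $j,k$ we have
$$
|\langle\phi_z,w_j\rangle|=|\langle J_k^{-1}J_j\phi_z,w_k\rangle|\le Ce^{(u_j(z)-u_k(z))/2}\|w\| .
$$
Indeed, $J_2^{\pm1}$ and $J_3^{\pm1}$ are imaginary shifts by less than $\eta_0$, which turn $e^{2\pi irx}$ into $e^{\pm u_2(z)/2}e^{2\pi irx}$ and $e^{\pm u_3(z)/2}e^{2\pi irx}$. Also $|e^{\pm V(x)/2}|\le e^{\pm V(q)/2+C|x-q|}$ in the strip, and the Gaussian absorbs $e^{C|x-q|}$. Now choose $k$ with $u_k(z)=M(z)$, and take for $w$ the columns of $E\phi_{z'}$. This gives $|(\Pi_jE)(z,z')|\le Ce^{-(M-u_j)(z)/2}$.
\end{proof}

We will use two consequences. First, $M\ge c|r|$, so
\begin{equation}\label{type1}
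\Pi_1E_V\in\mathfrak J\quad\text{for confining }V.
\end{equation}
Second, $u_2-u_3=2\pi r$ and $au_2+bu_3=0$, so
\begin{equation}\label{triple}
\sum_{j=1}^3(M-u_j)\ge\max_ju_j-\min_ju_j\ge\max(|V(q)|,2\pi|r|).
\end{equation}

The next lemma says that $E_V$ depends on $V$ locally.

\begin{lemma}\label{local}
Let $V,\widetilde V$ be potentials with $|V-\widetilde V|\le\gamma\le1$ on $[q-L,q+L]$. Then for $z=(q,r)$ and any $z'$,
$$
|E_V(z,z')-E_{\widetilde V}(z,z')|\le C(\gamma+e^{-\delta L}).
$$
\end{lemma}
\begin{proof}
By Lemma \ref{decay} we may assume that $|z-z'|\le L/4$. Write $\widetilde E=E_{\widetilde V}$. We have $E-\widetilde E=(1-\widetilde E)E-((1-E)\widetilde E)^*$, and the hypothesis is symmetric in $V,\widetilde V$. So it suffices to bound the distance to $W_{\widetilde V}$ from a column $w=J_V\psi$ of $E\phi_z$ or $E\phi_{z'}$. By Lemma \ref{decay}, the norm of $w$ outside $I=[q-L/2,q+L/2]$ is $O(e^{-\delta L})$.

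Let $\chi$ be the convolution of $e^{-\pi x^2}$ with the indicator function of $[q-3L/4,q+3L/4]$. It is entire and bounded in horizontal strips. By \eqref{shift}, $J_{\widetilde V}(\chi\psi)=Dw$, where
$$
D=\diag\big(e^{(\widetilde V-V)/2}\chi(x),\ \chi(x-ib/2),\ \chi(x+ia/2)\big).
$$
At distance $s$ from $[q-L,q+L]$ we have $|\widetilde V-V|\le1+Cs$ and $\chi\le Ce^{-\pi s^2}$. Hence $D$ is uniformly bounded. On $I$ we have $D=1+O(\gamma+e^{-L})$. Thus $\|Dw-w\|\le C(\gamma+e^{-\delta L})$.
\end{proof}

\subsection{Gauge invariance}

\begin{defn}
An {\it insertion} is a diagonal $3\times3$ matrix of functions of $x$ which are holomorphic and of polynomial growth in a strip around $\R$. An insertion of the form $f\Pi_j$ has {\it type} $j$. Put
\begin{equation}\label{mixed}
\bC^V_k(A_1,\dots,A_k)=\sum_{s=1}^k\frac{(-1)^{s-1}}s\sum_{(I_1,\dots,I_s)}\Tr(A_{I_1}E\cdots A_{I_s}E),
\end{equation}
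provided that all the products lie in $\mathfrak J$.
\end{defn}

By \eqref{type1}, this is defined if $V$ is confining and one insertion has type $1$. If all of them have type $1$, we recover $C_k^V$, by \eqref{cum} and \eqref{block}.

\begin{lemma}\label{gauge}
Let $V$ be confining, $k\ge2$, and let $A_1$ have type $1$. If $(1-E)A_kE=0$ or $EA_k(1-E)=0$, then $\bC_k^V(A_1,\dots,A_k)=0$.
\end{lemma}
\begin{proof}
Let $t_1,\dots,t_k$ be commuting variables with $t_j^2=0$. Put $A=\sum t_jA_j$ and $X=1+E(e^A-1)E$. Then \eqref{mixed} is the trace of the coefficient of $t_1\cdots t_k$ in $\log X$. Every product in this coefficient contains a factor $\Pi_1E\in\mathfrak J$, so it may be permuted cyclically under the trace. Hence \eqref{mixed} is also the trace of the coefficient of $t_1\cdots t_{k-1}$ in either of
$$
X^{-1}Ee^AA_kE,\qquad EA_ke^AEX^{-1},
$$
taken at $t_k=0$. If $A_kE=EA_kE$, the first expression equals $EA_kE$. If $EA_k=EA_kE$, the second one does. Since $EA_kE$ does not depend on $t$, the coefficient is zero.
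\end{proof}

\begin{defn}
Let $\mathcal T(\eta)$ be the space of functions $f$ holomorphic for $|\im x|<\eta$ for which there are polynomials $f^\pm$ with $f=f^\pm+O(e^{-\delta|x|})$ as $\re x\to\pm\infty$, in each closed substrip.
\end{defn}

Polynomials, $\theta$ and $\theta'$ belong to $\mathcal T(1/2)$, and $\theta^\pm=\pm\kappa$, $(\theta')^\pm=0$.

\begin{lemma}\label{convert}
For $f\in\mathcal T(1/2)$ and $j\in\{2,3\}$ there is a function $S_jf\in\mathcal T(|\ep_j|/2)$ with
$$
(S_jf)^\pm=R_jR_1^{-1}f^\pm,
$$
and there are insertions $A,B$ with $f\Pi_1-(S_jf)\Pi_j=A+B$, such that $(1-E)AE=0$ and $EB(1-E)=0$ for every potential.
\end{lemma}
\begin{proof}
For $\alpha$ holomorphic and of polynomial growth near the strip $-b/2\le\im x\le a/2$, put
$$
\hat\alpha=\diag\big(\alpha(x),\alpha(x-ib/2),\alpha(x+ia/2)\big).
$$
If $\alpha$ is bounded, then $J_V(\alpha\psi)=\hat\alpha J_V\psi$ by \eqref{shift}, so $(1-E)\hat\alpha E=0$. The same holds in general: apply this to $\alpha e^{-\gamma x^2}$ and let $\gamma\to0$, using that $E$ preserves the Schwartz space. Taking adjoints, we get $E\check\beta(1-E)=0$ for
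$$
\check\beta=\diag\big(\beta(x),\beta(x+ib/2),\beta(x-ia/2)\big),
$$
where $\beta$ is holomorphic and of polynomial growth near the conjugate strip.

Let $h=|\ep_j|$, and let $g$ be the convolution of $f$ with $\frac{\pi}{2h^2}\cosh^{-2}(\pi x/h)$. This kernel is holomorphic and exponentially decaying for $|\im x|<h/2$, so $g\in\mathcal T((1+h)/2)$. Convolution with it multiplies $e^{isx}=e^{sy}$ by $s/(2\sinh(hs/2))$. Hence $g^\pm=-R_jf^\pm$. Moreover, if $\partial G=g$, then
$$
G(x-ih/2)-G(x+ih/2)=f(x).
$$
For $fe^{-\gamma x^2}$ in place of $f$ this follows by Fourier transform, and we again let $\gamma\to0$.

Put $S_jf=G(x+i/2)-G(x-i/2)=-\Delta_1G$. This function has the required asymptotics. For $j=2$ take $\alpha=G(x-ia/2)$ and $\beta=-G(x+ia/2)$. Then
$$
\hat\alpha+\check\beta=\diag(f,-S_2f,0).
$$
For $j=3$ take $\alpha=-G(x+ib/2)$ and $\beta=G(x-ib/2)$. Then $\hat\alpha+\check\beta=\diag(f,0,-S_3f)$.
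\end{proof}

Put $S_1f=f$. Applying the two lemmas to one argument at a time, we obtain the following exact identity.

\begin{prop}\label{move}
Let $V$ be confining, and let $\bi=(i_1,\dots,i_k)\in\{1,2,3\}^k$ contain the index $1$. Let $f_j\Pi_1$ be insertions, with $f_j\in\mathcal T(1/2)$ whenever $i_j\ne1$. Then
$$
C_k^V(f_1,\dots,f_k)=\bC_k^V\big((S_{i_1}f_1)\Pi_{i_1},\dots,(S_{i_k}f_k)\Pi_{i_k}\big).
$$
\end{prop}

We call $\bi$ {\it full} if it contains all three indices. Suppose that the types of the insertions form a full sequence. Since $\Pi_j\Pi_{j'}=0$ for $j\ne j'$, each nonzero product in \eqref{mixed} contains all three factors $\Pi_jE$. So by Lemma \ref{decay} and \eqref{triple},
\begin{equation}\label{fullbound}
A_{I_1}E\cdots A_{I_s}E\prec|V(q)|+|r| .
\end{equation}

\section{Connected correlation functions}

\subsection{The corner model}

By \eqref{fullbound}, for a full sequence only the points with $r=0$ and $V(q)=0$ matter. For $V=V_\mu$ and large $\mu$ there are two of them, close to $(x_\pm,0)$, where $x_\pm=\pm2\pi\mu/\kappa$. Near these points $V_\mu$ is close to the linear potential
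$$
V^\pm(x)=\mp\kappa(x-x_\pm).
$$
We now describe linear potentials in a symmetric way. Let $\mathcal G$ be the span of the functions $e^{-\alpha x^2+\beta x}$ with $\alpha,\beta\in\C$, $\re\alpha>0$. Metaplectic operators and exponentials of linear forms in $x,p$ act bijectively on $\mathcal G$.

\begin{defn}
A {\it corner of sign $\pm$} is a triple $u=(u_1,u_2,u_3)$ of real linear combinations of $x,p$ such that
$$
[u_1,u_2]+[u_2,u_3]+[u_3,u_1]=\mp i\kappa .
$$
Let $W(u)$ be the space of $w\in L^2(\R)\otimes\C^3$ such that, for each $\phi\in\mathcal G$, the number $\langle e^{-u_j/2}\phi,w_j\rangle$ is independent of $j$.
\end{defn}

\begin{lemma}\label{corner}
1) The triple $u^\pm=(\mp\kappa x,\,2\pi bp,\,-2\pi ap)$ is a corner of sign $\pm$, and $W(u^\pm)=W_V$ for $V=\mp\kappa x$.

2) Let $u,\tilde u$ be corners of the same sign. There is a product of a metaplectic operator and a constant diagonal unitary matrix which takes $W(u)$ to $W(\tilde u)$ and conjugates each $u_j-u_k$ to $\tilde u_j-\tilde u_k$.
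\end{lemma}
\begin{proof}
1) The commutator condition follows from $[x,p]=i/2\pi$ and $a+b=1$. Clearly $W_V\subset W(u^\pm)$. Conversely, let $w\in W(u^\pm)$. A function which is square integrable with an exponential weight is determined by its pairings with $\mathcal G$. So $e^{-\pi bp}w_2=e^{\pi ap}w_3$ as functions of $p$. Call this function $\psi$. It lies in $L^2$, by the first expression for $p>0$ and the second for $p<0$. The remaining condition gives $w_1=e^{V/2}\psi$, so $w=J_V\psi$.

2) For a real linear form $v$ we have $e^{-(u_j+v)/2}=c_je^{-u_j/2}e^{-v/2}$ on $\mathcal G$, with $|c_j|=1$. So adding $v$ to all the $u_j$ changes $W(u)$ by a diagonal unitary matrix. Thus we may assume that $u_1=\tilde u_1=0$. Then $[u_2,u_3]=[\tilde u_2,\tilde u_3]\ne0$, so the two pairs are conjugate by a metaplectic operator.
\end{proof}

\begin{defn}
Let $\bi$ be full and $\tau_1,\dots,\tau_k\in\C[y]$. Let $\ep$ be any complex point with $\sum\ep_j=0$ and $\sigma_3\ne0$. Choose a corner $u$ of sign $\pm$ and put
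$$
Y=\pm\frac i\kappa\big(2\pi\mu-\ep_1u_1-\ep_2u_2-\ep_3u_3\big).
$$
Define $\Gamma^\pm_\bi(\tau_1,\dots,\tau_k)$ by formula \eqref{mixed}, where $E$ is the projection onto $W(u)$ and $A_j=(R_{i_j}\tau_j)(Y)\,\Pi_{i_j}$.
\end{defn}

Polynomials in $x,p$ lie in $\mathfrak A$, so for $u=u^\pm$ the bound \eqref{fullbound} holds and the products are of trace class. The operator $Y$ depends only on the differences $u_j-u_k$. So by Lemma \ref{corner}, $\Gamma_\bi^\pm$ is defined for every $u$ and is independent of $u$.

\begin{lemma}\label{Gamma}
1) If $\tau_j=y^{n_j}$, then $\ep_{i_1}\cdots\ep_{i_k}\Gamma_\bi^\pm$ is a homogeneous polynomial in $\ep,\mu$ of degree $\sum n_j$.

2) $\Gamma^\pm_\bi$ is unchanged if the labels $1,2,3$ are permuted cyclically, simultaneously in $\ep$ and in $\bi$.

3) For physical values of $\ep$ we have $\Gamma^\pm_\bi=\bC_k^{V^\pm}\big((R_{i_1}\tau_1)\Pi_{i_1},\dots,(R_{i_k}\tau_k)\Pi_{i_k}\big)$.
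\end{lemma}
\begin{proof}
For 1), use one fixed corner for all $\ep$, and note that $Y$ is linear in $\ep,\mu$. For 2), note that a cyclic permutation of a corner is a corner of the same sign. For 3), take $u=u^\pm$. Then $\sum\ep_ju_j=\mp\kappa x$, so $Y=i(x+x_\pm)$. It remains to translate $x$ by $x_\pm$.
\end{proof}

\subsection{Three or more insertions}

\begin{prop}\label{three}
Let $k\ge3$.

1) The function $P^\pm_k=\Gamma_\bi^\pm$ does not depend on the full sequence $\bi$.

2) If $f_j\in\mathcal T(1/2)$ and $f_j^\pm=R_1\tau_j^\pm$, then
$$
C_k(f_1,\dots,f_k)\approx P_k^+(\tau_1^+,\dots,\tau_k^+)+P_k^-(\tau_1^-,\dots,\tau_k^-).
$$

3) $P_k^\pm(y^{n_1},\dots,y^{n_k})$ lies in $\sigma_3^{-1}\C[\mu,\sigma_2,\sigma_3]$ and is homogeneous of degree $\sum(n_j-1)$.
\end{prop}
\begin{proof}
We first prove 2) with $\Gamma_\bi^\pm$ in place of $P_k^\pm$, for any full $\bi$. Apply Proposition \ref{move}, and write each trace in \eqref{mixed} as the integral of a cyclic product of kernels over points $z_1,z_2,\dots\in\R^2$. As in \eqref{fullbound}, the integrand is bounded, uniformly in $\mu$, by
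$$
C(1+|z_1|)^n\exp\Big(-\delta|V_\mu(q_1)|-\delta|r_1|-\delta\sum_\nu|z_\nu-z_{\nu+1}|\Big).
$$
We have $|V_\mu(q)|\ge\kappa\big||q|-x_+\big|-C$. So, with an exponentially small error, we may restrict the integral to the two regions in which all the $z_\nu$ lie in the disc of radius $x_+/2$ around $(x_+,0)$, or all lie in the disc of the same radius around $(x_-,0)$.

In the disc around $(x_\pm,0)$, the kernels of $E_{V_\mu}$ and $E_{V^\pm}$ differ by $O(e^{-\delta\mu})$, by Lemma \ref{local} with $L=x_+/4$. The same holds for the kernels of $S_{i_j}f_j$ and $(S_{i_j}f_j)^\pm=R_{i_j}\tau_j^\pm$, by Lemma \ref{calc}. The volume of the region and the sizes of the kernels on it grow polynomially in $\mu$, so we may make these replacements. The bound \eqref{fullbound} for $V^\pm$ then lets us extend each integral to all values of the $z_\nu$. By Lemma \ref{Gamma}(3), we obtain
\begin{equation}\label{asym}
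C_k(f_1,\dots,f_k)\approx\Gamma_\bi^+(\tau_1^+,\dots,\tau_k^+)+\Gamma_\bi^-(\tau_1^-,\dots,\tau_k^-).
\end{equation}

Now take $f_j=\frac12(1\pm\tanh\pi x)R_1\tau_j$. Then \eqref{asym} reads $C_k(f_1,\dots,f_k)\approx\Gamma^\pm_\bi(\tau_1,\dots,\tau_k)$. The left hand side does not depend on $\bi$, and the right hand side is a polynomial in $\mu$. So $\Gamma_\bi^\pm$ is independent of $\bi$ for all physical $\ep$, and hence for all $\ep$ by homogeneity. This proves 1) and 2).

By 1) and Lemma \ref{Gamma}(2), $P_k^\pm$ is invariant under cyclic permutations of $\ep$. Exchanging $a$ and $b$ transposes the matrix in \eqref{gas}, so it does not change $C_k(f_1,\dots,f_k)$. Hence $P_k^\pm$ is also invariant under $\ep_2\leftrightarrow\ep_3$, and thus under $S_3$.

Finally, apply Lemma \ref{Gamma}(1) to $\bi=(1,2,3,1,\dots,1)$ and $\bi=(1,2,3,2,\dots,2)$. Both $\ep_1^{k-3}\sigma_3P_k^\pm$ and $\ep_2^{k-3}\sigma_3P_k^\pm$ are polynomials. Therefore so is $\sigma_3P_k^\pm$, which proves 3).
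\end{proof}

\subsection{The contribution of the bulk}

The one-point functions also receive a contribution from the region between the two corners. It can be computed explicitly.

\begin{defn}
Define $\lambda_n$ by
$$
\sum_{n\ge0}\lambda_n\frac{s^n}{n!}=\Big(\sum_{l=1}^\ell e^{im_ls}\Big)\prod_{j=1}^3\frac s{2\sinh(\ep_js/2)},
$$
and let $\lambda$ be the linear functional on $\C[y]$ with $\lambda(y^n)=\lambda_n$.
\end{defn}

Note that $\lambda_n$ lies in $\sigma_3^{-1}\C[\sigma_2,\sigma_3,m]$ and has degree $n-3$.

\begin{lemma}\label{bulk}
For $\tau\in\C[y]$ we have $C_2(R_1\tau,\theta')\approx\lambda(\tau)$.
\end{lemma}
\begin{proof}
Put $f=R_1\tau$ and $V^{(t)}=2\pi\mu+tV_0$ for $0\le t\le1$, so that $V^{(1)}=V_\mu$. For $t>0$ this potential is confining. By \eqref{vary} and Proposition \ref{move},
$$
\frac d{dt}C_2^{V^{(t)}}(f,\theta')=\bC_3^{V^{(t)}}\big((S_2f)\Pi_2,\,(S_3\theta')\Pi_3,\,V_0\Pi_1\big).
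$$
The function $S_3\theta'$ decays exponentially. So all products on the right are $\prec|q|+|V^{(t)}(q)|+|r|$, uniformly in $t$ and $\mu$. Since $V^{(t)}(q)\ge2\pi\mu-\kappa|q|-C$, the derivative is $O(e^{-\delta\mu})$ uniformly in $t$.

Now fix $\mu$ and let $t\to0$. The kernel of $E_{V^{(t)}}$ converges pointwise, by Lemma \ref{local}. The traces defining $C_2^{V^{(t)}}(f,\theta')$ then converge by dominated convergence, because $\theta'\prec|q|$ and $M-u_1\ge c|r|-2\pi\mu$. We conclude that
$$
C_2(f,\theta')\approx\Tr\big(f\theta'n(p)\big)-\Tr\big(fn(p)\theta'n(p)\big),\qquad n(r)=\frac1{1+e^{-2\pi\mu}H(r)} .
$$
The right hand side equals $\int f\cdot(\omega*\theta')\,dx$, where $\omega$ has the even Fourier transform
$$
\hat\omega(\xi)=\int n(r)\big(1-n(r+\xi)\big)\,dr .
$$
As $f$ is a polynomial, only finitely many Taylor coefficients of $\hat\omega$ at $0$ are involved.

Split the last integral at $r=0$. Replace $H(r)$ by $e^{2\pi br}$ in one half and by $e^{-2\pi ar}$ in the other, and extend both integrals to $\R$. The error is $O(e^{-2\pi\mu})$, uniformly for small complex $\xi$. With $s=2\pi\xi$ we get
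$$
\hat\omega(\xi)\approx\frac{\xi}{1-e^{-bs}}+\frac\xi{e^{as}-1}=\frac s{4\pi}\,\frac{\sinh(s/2)}{\sinh(as/2)\sinh(bs/2)} .
$$
We also have
$$
R_1e^{sy}=\frac s{2\sinh(s/2)}e^{sy},\qquad\int\theta'(x)e^{isx}dx=\frac{\pi s}{\sinh(s/2)}\sum_le^{im_ls}.
$$
The product of these three functions of $s$ is the generating function of the $\lambda_n$.
\end{proof}

\subsection{Triality and the recursion relation}

\begin{thm}\label{thmconn}
For every $k\ge1$ and $n_1,\dots,n_k\ge0$ there is a unique element
$$
P_k(y^{n_1},\dots,y^{n_k})\in\sigma_3^{-1}\C[\mu,\sigma_2,\sigma_3,m],
$$
homogeneous of degree $\sum(n_j-1)$, such that
$$
\langle d_{n_1}\cdots d_{n_k}\rangle^c_\mu\approx P_k(y^{n_1},\dots,y^{n_k})
$$
for all physical $\ep$ and all real masses with zero sum. For $k\ge2$ it does not depend on the masses.
\end{thm}
\begin{proof}
Uniqueness is clear. For $k\ge3$ take $P_k=P_k^++P_k^-$, by Proposition \ref{three}.

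Regard a multilinear form on $\C[y]$ as a functional on $\C[y_1,\dots,y_k]$. Let $c_k$ be the functional given by the connected correlation functions, and put $\nabla=\sum_j\partial/\partial y_j$. By \eqref{ward} and Proposition \ref{three}, for $\tau\in\C[y_1,y_2]$ we have
$$
i\,c_2(\nabla\tau)\approx\kappa P_3^+(\tau\otimes1)-\kappa P_3^-(\tau\otimes1).
$$
Each homogeneous element of $\C[y_1,y_2]$ is of the form $\nabla\tau$ with $\tau$ homogeneous of one degree higher. This settles the case $k=2$.

For $k=1$, apply \eqref{ward} twice:
$$
C_1(f'')=C_2(f',\theta)=C_3(f,\theta,\theta)-C_2(f,\theta').
$$
Take $f=R_1\tau$, so that $f''=-R_1\partial^2\tau$. By Proposition \ref{three} and Lemma \ref{bulk},
\begin{equation}\label{one}
c_1(\partial^2\tau)\approx\lambda(\tau)-\kappa^2P_3(\tau,1,1).
\end{equation}
Taking $\tau=y^{n+2}$ completes the proof.
\end{proof}

\begin{thm}\label{thmrec}
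Put $\tau=\sum_nt_ny^n$ and $\mathcal F=\sum_{k\ge1}\frac1{k!}P_k(\tau,\dots,\tau)$. Then
$$
\pi^2\ell^2\,\partial_{t_0}^2\mathcal F+\Big(\sum_{n\ge1}nt_n\partial_{t_{n-1}}\Big)^2\mathcal F=2\pi\mu\lambda_0+\sum_{n\ge0}\lambda_nt_n .
$$
\end{thm}
\begin{proof}
For $k\ge1$, the part of the left hand side of degree $k$ in $t$ is
$$
\frac1{k!}\Big(\kappa^2P_{k+2}(\tau^{\otimes k}\otimes1\otimes1)+P_k(\nabla^2\tau^{\otimes k})\Big).
$$
For $k=1$ this equals $\lambda(\tau)$, by \eqref{one}. For $k\ge2$ and a polynomial $f$ in $k$ variables, two applications of \eqref{ward} give
$$
-C_k(\nabla^2f)=C_{k+2}(f\otimes\theta\otimes\theta)-C_{k+1}(f\otimes\theta').
$$
By Proposition \ref{three}, the first term on the right is $\approx\kappa^2C_{k+2}(f\otimes1\otimes1)$ and the second is $\approx0$. So the part of degree $k$ vanishes.

The constant term is $\kappa^2P_2(1,1)$. By Theorem \ref{thmconn}, $\sigma_3P_2(1,1)$ has degree $1$, so it is a multiple of $\mu$. Integrating \eqref{vary} from $\mu$ to $\mu+1$ shows that $\partial_\mu P_2(1,1)=2\pi P_3(1,1,1)$. Finally, $\kappa^2P_3(1,1,1)=\lambda_0$ by \eqref{one}.
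\end{proof}

\begin{rem}
For $\ell=1$ and $\mu=0$ these theorems are formulas (2.47) and (2.49) of \cite{GA}. As a check, the values in (2.39) and (2.48) there give $P_1(1)=\sigma_2/8\sigma_3$ and $P_3(y^2,1,1)=-5\sigma_2/12\pi^2\sigma_3$. So $2P_1(1)+\pi^2P_3(y^2,1,1)=-\sigma_2/6\sigma_3$, which is our $\lambda_2$.
\end{rem}

\section{Correlation functions of arbitrary operators}

\subsection{The algebra and the sphere trace}

Let $T_j$ be the shift $y_j\mapsto y_j+1$, and let $Q(z)=\prod_l(z-im_l)$.

\begin{defn}
Let $\mathcal C_N$ be the algebra of difference operators in $y_1,\dots,y_N$ generated by the $d_n$ and
\begin{align*}
\ee_n&=\sum_j(y_j+\tfrac12)^n\prod_{k\ne j}\frac{y_j-y_k-\ep_2}{y_j-y_k}\;T_j,\\
\ff_n&=\sum_j(y_j-\tfrac12)^nQ(y_j-\tfrac12)\prod_{k\ne j}\frac{y_j-y_k+\ep_2}{y_j-y_k}\;T_j^{-1},\qquad n\ge0 .
\end{align*}
For $D=\sum_{\nu\in\mathbb Z^N}D_\nu(y)T^\nu\in\mathcal C_N$, let $\Tr_N(D)$ be the integral of $D_0(ix)$ against the measure \eqref{gas} with $V=V_0$. Put
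$$
\langle D\rangle_\mu=\frac{\sum_Ne^{2\pi\mu N}\Tr_N(D)}{\sum_Ne^{2\pi\mu N}\Tr_N(1)}
$$
for any word $D$ in the generators.
\end{defn}

By \cite{KN}, $\mathcal C_N$ is the quantized Coulomb branch of the theory, and is isomorphic to the spherical rational Cherednik algebra of $S_N\ltimes(\mathbb Z/\ell)^N$. The functional $\Tr_N$ is the sphere trace of \cite{DFPY}.

\begin{prop}\label{trace}
The integral $\Tr_N(D)$ converges, and for all $D\in\mathcal C_N$,
\begin{equation}\label{twist}
\begin{gathered}
\Tr_N(d_nD)=\Tr_N(Dd_n),\\
\Tr_N(\ee_nD)=(-1)^\ell\Tr_N(D\ee_n),\qquad\Tr_N(\ff_nD)=(-1)^\ell\Tr_N(D\ff_n).
\end{gathered}
\end{equation}
\end{prop}

Results of this kind are proved in \cite{Zh,Kl}. A direct proof for our parameters is given in the Appendix.

Next we treat the rank $d_0=N$ as a central generator, which makes the relations symmetric in $\ep$ (cf.\ \cite{GO} and \cite{EKR}, Subsections 4.1.3 and 4.3). We need only the following relations of the shifted affine Yangian (\cite{KN,GA}). Expand in $z^{-1}$ and define
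$$
\Psi(z)=\exp\,d\Big(\frac{\Delta_1\Delta_2\Delta_3}{\partial^2}\,\frac1{z-y}\Big),\qquad \hh_n=\frac1{\sigma_3}\,[z^{-1}]\;z^nQ(z)\Psi(z).
$$
The series $\Delta_1\Delta_2\Delta_3$ is symmetric in $\ep$ and divisible by $\sigma_3$. Hence $\hh_n\in\mathcal O[d_0,d_1,\dots]$, where $\mathcal O=\C[\sigma_2,\sigma_3,m]$.

\begin{lemma}
The following relations hold in every $\mathcal C_N$:
\begin{equation}\label{rels}
\begin{gathered}
{[d_n,d_k]}=0,\qquad[\ee_n,\ff_k]=\hh_{n+k},\\
[d_n,\ee_k]=-n\ee_{n+k-1},\qquad[d_n,\ff_k]=n\ff_{n+k-1}.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
The second line follows from $\Delta_1R_1=\partial$. In $[\ee_n,\ff_k]$ the terms with a nonzero shift cancel in pairs. The remaining terms are the residues at $z=y_j\pm\frac12$ of
$$
\frac{z^{n+k}Q(z)}{\ep_2\ep_3}\prod_{j=1}^N\frac{(z-y_j)^2-(\ep_2-\ep_3)^2/4}{(z-y_j)^2-(\ep_2+\ep_3)^2/4}.
$$
The logarithm of the $j$-th factor is $-\Delta_2\Delta_3\log(z-y)$ at $y=y_j$. Since $\sum_jg(y_j)=d(R_1^{-1}g)$, the product equals $\Psi(z)$.
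\end{proof}

\begin{defn}
Let $\mathcal Y$ be the $\mathcal O$-algebra with generators $d_n,\ee_n,\ff_n$ and relations \eqref{rels}. We grade it by $\deg d_n=n-1$ and $\deg\ee_n=\deg\ff_n=n-1+\ell/2$.
\end{defn}

\subsection{Reduction to the commuting generators}

\begin{lemma}\label{reduce}
For each word $D$ in the generators there is a polynomial $\Phi(D)\in\mathcal O[d_0,d_1,\dots]$, homogeneous of the same degree, such that $\Tr_N(D)=\Tr_N(\Phi(D))$ for all $N$, all physical $\ep$ and all masses.
\end{lemma}
\begin{proof}
If $D$ has different numbers of letters $\ee$ and $\ff$, it is a nonzero multiple of $[d_1,D]$, and we take $\Phi(D)=0$. Otherwise, introduce the formal series $\Tr^t(X)=\Tr_N(Xe^{td_1})$. We claim that
\begin{equation}\label{claim}
\Tr^t(D)=\sum_\alpha g_\alpha(t)\Tr^t(G_\alpha),
\end{equation}
where the sum is finite, $g_\alpha\in\mathbb Q((t))$, and $G_\alpha\in\mathcal O[d_0,d_1,\dots]$ has degree $\deg D$. Neither $g_\alpha$ nor $G_\alpha$ depends on $N$. The coefficient of $t^0$ in \eqref{claim} gives the lemma.

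Using \eqref{rels}, which do not increase the number of letters $\ee$, we can write $D$ in $\mathcal Y$ as a combination of words $UGF$. Here $U$ is a product of $r$ letters $\ee$, $G$ is a product of $s$ letters $d$, and $F$ is a product of $r$ letters $\ff$. We prove \eqref{claim} for such words by lexicographic induction on $(r,s)$. The case $r=0$ is trivial.

Let $r>0$ and $v=(-1)^\ell e^{-t}$. By \eqref{twist} and $[d_1,\ee_n]=-\ee_n$, we have $\Tr^t(UGF)=v^r\Tr^t(GFU)$. Therefore
$$
\Tr^t(UGF)=\frac{v^r}{1-v^r}\,\Tr^t\big(G[F,U]+[G,U]F\big),
$$
where $1-v^r$ is a nonzero power series. The element $G[F,U]$ is a combination of words with $r-1$ letters $\ee$. The element $[G,U]F$ is a combination of ordered words with the same $r$ and smaller $s$. So the induction hypothesis applies to both.
\end{proof}

\begin{thm}\label{thmall}
For every word $D$ in the generators $d_n,\ee_n,\ff_n$ there is a unique element
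$$
P(D)\in\C[\mu,\sigma_2,\sigma_3^{\pm1},m],
$$
homogeneous of degree $\deg D$, such that
$$
\langle D\rangle_\mu=P(D)+O(e^{-\delta\mu}),\qquad\mu\to+\infty,
$$
for all physical $\ep$ and all real masses with zero sum. In particular, $P(D)$ is invariant under all permutations of $\ep_1,\ep_2,\ep_3$.
\end{thm}
\begin{proof}
Since $\Phi(D)$ does not depend on $N$, the sum defining $\langle D\rangle_\mu$ converges and equals $\langle\Phi(D)\rangle_\mu$. This is an $\mathcal O$-linear combination of joint moments of the $d_n$. Each moment is a sum of products of cumulants, and Theorem \ref{thmconn} applies to every factor. Polynomial factors in $\mu$ are absorbed in the error by decreasing $\delta$.
\end{proof}

\begin{rem}
For $\ell=1$, conjecture (i) is stated in \cite{GA} in terms of generators $t_{j,k}$. In the dictionary of \cite{GA}, Subsection 2.1.3, we have $t_{0,0}=d_0$, and $t_{0,1},t_{1,0},t_{1,2},t_{2,1}$ are $\ee_0,\ff_0,\ee_1,\ff_1$ up to numerical factors. Up to such factors, $t_{0,k+1}$ is $[t_{1,2},t_{0,k}]$ for $k\ge1$, $t_{2,0}$ is $[t_{2,1},t_{1,0}]$, and $t_{j,k}$ is $({\rm ad}\,t_{2,0})^jt_{0,j+k}$. These formulas do not involve $\ep$, so Theorem \ref{thmall} covers all products of the $t_{j,k}$.
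\end{rem}

\appendix
\section{Appendix: The trace property}

Here we prove Proposition \ref{trace}. Let $\mathbf 1_j$ be the standard basis vectors of $\mathbb Z^N$. We use two properties of the coefficients of an element $D\in\mathcal C_N$.

{\it The poles of $D_\nu$ are simple} (cf.\ \cite{GKV}). They lie on the hyperplanes $y_j-y_k\in\mathbb Z$. Take a generic point $y^\circ$ of such a hyperplane, and restrict all functions to a transversal line through it. The generators preserve symmetric polynomials, so $\sum_\nu D_\nu(y)\phi(y+\nu)$ is regular for every symmetric polynomial $\phi$. Two distinct points $y^\circ+\nu$ and $y^\circ+\nu'$ lie in one $S_N$-orbit only if the transposition $(jk)$ exchanges them, and then this orbit is free.

Choose $\phi$ vanishing to high order on all the orbits which occur, except that of $y^\circ+\nu$. If $\nu$ has no partner $\nu'$, let $\phi$ agree with $1$ to high order at $y^\circ+\nu$. This shows that $D_\nu$ is regular. Otherwise, let $\phi$ agree there first with $1$ and then with $y_j$. We find that
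$$
D_\nu+D_{\nu'}\qquad\text{and}\qquad(y_j+\nu_j)D_\nu+(y_k+\nu'_k)D_{\nu'}
$$
are regular. Hence so is $(y_j-y_k+\nu_j-\nu_k')D_\nu$.

{\it The numerator of $D_{\mathbf 1_j}$ is divisible by $\prod_{k\ne j}(y_j-y_k-\ep_2)$, and that of $D_{-\mathbf 1_j}$ is divisible by $Q(y_j-\frac12)\prod_{k\ne j}(y_j-y_k+\ep_2)$.} Indeed, for a word $D$ the coefficient $D_\nu$ is a sum over lattice paths from $0$ to $\nu$. On a path to $\pm\mathbf 1_j$, the difference of the $j$-th and $k$-th coordinates passes from $0$ to $\pm1$ at some step. Whichever of the two coordinates moves, this step contributes the factor $y_j-y_k\mp\ep_2$, up to sign. On a path to $-\mathbf 1_j$, the $j$-th coordinate passes from $0$ to $-1$, which contributes $Q(y_j-\frac12)$. All these factors are coprime to the denominators.

By the Cauchy determinant formula, the density of \eqref{gas} for $V=V_0$ is a constant multiple of
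$$
w(y)=\prod_{j<k}\frac{\sin^2\pi(y_j-y_k)}{\sin\pi(y_j-y_k-\ep_2)\,\sin\pi(y_j-y_k+\ep_2)}\ \prod_{j,l}\frac1{\cos\pi(y_j-im_l)} .
$$
Its double zeros cancel the poles of $D_0$, and it decays exponentially on $(i\R)^N$. So $\Tr_N(D)$ converges. The relation \eqref{twist} for $d_n$ is obvious.

Now let $D,\widetilde D\in\mathcal C_N$, where either $D=\ee_n$ or $\widetilde D=\ff_n$. Put $g_j(y)=D_{\mathbf 1_j}(y)\widetilde D_{-\mathbf 1_j}(y+\mathbf 1_j)$. Then
$$
(D\widetilde D)_0=\sum_jg_j(y),\qquad(\widetilde DD)_0=\sum_jg_j(y-\mathbf 1_j).
$$
Consider $g_jw$ in the region $-1\le\re y_j\le0$, with the other variables imaginary. The poles of $g_j$ are at most double, and are cancelled by the zeros of $w$. The poles of $w$ in this region are the zeros of
$$
Q(y_j+\tfrac12)\prod_{k\ne j}(y_j-y_k-\ep_2)(y_j-y_k-\ep_3),
$$
counted with multiplicity, and this polynomial divides the numerator of $g_j$. Thus $g_jw$ is holomorphic and exponentially decaying there, and we may move the contour to $\re y_j=-1$. Since $w(y-\mathbf 1_j)=(-1)^\ell w(y)$, we obtain $\Tr_N(D\widetilde D)=(-1)^\ell\Tr_N(\widetilde DD)$. This proves the proposition.

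\end{document}
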